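\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\oV}{\mathbf{V}}
\newcommand{\un}{\boldsymbol{1}}
\newcommand{\bx}{\square}
\newcommand{\thetav}{\theta_{\oV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sca}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the Tamari lattices \\ and an exterior power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Résumé}
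\begin{abstract}
  On donne une preuve courte de deux théorèmes de F.~Chapoton sur la
  transformation de Coxeter du treillis de Tamari $\Y_n$ : son
  identification avec la structure anticyclique d'une opérade
  ternaire, et la formule pour son polynôme caractéristique. Chaque
  arbre binaire plan définit un vecteur décomposable dans la $n$-ième
  puissance extérieure d'un réseau de rang $2n+1$. Deux déterminants
  et une somme télescopique donnent alors l'identification, ainsi
  qu'une suite exacte courte sur laquelle se lit le polynôme.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
  We give a short proof of two theorems of F.~Chapoton on the Coxeter
  transformation of the Tamari lattice $\Y_n$: its identification with
  the anticyclic structure of a ternary operad, and the formula for
  its characteristic polynomial. Every planar binary tree defines a
  decomposable vector in the $n$-th exterior power of a free abelian
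  group of rank $2n+1$. Two determinants and a telescoping sum then
  give the identification, together with a short exact sequence from
  which the polynomial can be read.
\end{abstract}

Keywords: Tamari lattice; Coxeter transformation; anticyclic operad;
quadrangulation; exterior power\\

MSC2020: 06A11; 05C05; 16G20; 18M65

\section{Introduction}

The Tamari lattice $\Y_n$ is a partial order on the planar binary
trees with $n$ inner vertices \cite{tamari}. Like every finite poset,
it has a Coxeter transformation $\theta$, which acts on the
Grothendieck group $K$ of its category of modules and can be written
down from the order relation alone. F.~Chapoton proved that
$\theta^{2n+2}$ is the identity by relating $\theta^2$ to the
dendriform operad \cite{ch07}, and later conjectured a formula for the
characteristic polynomial of $\theta$ \cite{ch08}.

He settled this conjecture in \cite{ch11} by means of an operad $\oV$
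with one ternary generator. That article has two main results. The
first identifies $\oV(2n+1)$ with $K$ in such a way that the
anticyclic map $\thetav$ becomes $\theta$. Its proof uses a Gröbner
basis for $\oV$ and recursions involving the dendriform products. The
second is the formula for the characteristic polynomial. It is deduced
from the first through Koszul duality for cyclic operads and the
Legendre transform of symmetric functions. We know of no other proof
of this formula in the literature.

The aim of this article is to prove both results, for all $n$ and over
$\ZZ$, by linear algebra. They appear below as Theorems
\ref{theo_iso} and \ref{theo_poly}. None of the tools just listed is
needed, and only definitions are taken from \cite{ch11}.

We work in the $n$-th exterior power $L$ of a free abelian group of
rank $2n+1$, on which the rotation $g$ of a $(2n+2)$-gon acts. To each
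tree $x$ we attach a decomposable vector $u_x\in L$. For a suitable
bilinear form, the Gram matrix of these vectors is the incidence
matrix of the Tamari order, and $u_x$ is orthogonal to $g^r u_y$
unless $r$ is $0$ or $1$ modulo $2n+2$. Each of these facts comes from
finding a block of zeros in an $n\times n$ matrix. Together they show
that $\theta$ can be recognized in any linear relation between the
rotated vectors $g^r u_x$.

Both theorems follow from this observation. A sum over the faces of a
quadrangulation gives a relation in which $\thetav$ appears, and so
$\thetav=\theta$. Counting all the relations gives an exact sequence
\begin{equation*}
  0\longrightarrow K\longrightarrow K^{2n+2}\longrightarrow L
  \longrightarrow 0,
\end{equation*}
which reduces the characteristic polynomial of $\theta$ to that of $g$
on $L$. The existence of a short exact sequence behind the formula was
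suggested in \cite[\S 5.4]{ch11}. This second argument does not
involve the operad: it can be followed by reading only
\S\ref{notation}, \S\ref{posets} and \S\ref{application}.

We end with the related work in representation theory. B.~Rognerud
proved that the derived category of $\Y_n$ is fractionally Calabi-Yau,
by showing that the Serre functor permutes, up to shift, a family of
modules indexed by noncrossing trees \cite{rognerud}. M.~Kleinau
extended this to all Cambrian lattices and related it, in type $A$, to
quadrangulations \cite{kleinau}. These results lift the periodicity of
$\theta$ to derived categories, which our method does not do.

The work closest to our method concerns Dyck paths. Higher Auslander
algebras of type $A$ behave like exterior powers of a quiver of type
$A$ \cite{djl}. W.~Xing constructed tilting complexes over them from
the Serre translates of projective modules indexed by rational Dyck
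paths \cite{xing}. S.~Pan developed this construction \cite{pan} to
prove a conjecture of Chapoton, Ladkani and Rognerud \cite{clr}: the
product of a rational Dyck poset with a suitable chain is derived
equivalent to the poset of all paths in the rectangle. The
orthogonality of the rotated vectors (Lemma \ref{lemma_orth}) and the
basis that they form are counterparts of this construction in the
Grothendieck group, and the credit for that pattern belongs to these
authors. What is added here is the family $u_x$, which realizes the
Tamari order and the operad $\oV$ directly in $L$. We therefore need
neither these derived equivalences nor the one between Tamari and Dyck
lattices announced in \cite{ch23}.

\section{The operad $\oV$ and an exterior power}

\subsection{Trees, vectors and notation}
\label{notation}

Fix $n\geq 1$ and put $N=2n+2$. (For $n=0$, both $\theta$ and
$\thetav$ are $-\id$ on $\ZZ$, and the two theorems are immediate.)
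The symbol $[C]$ is $1$ if the condition $C$ holds and $0$ otherwise.

The set $\Y_n$ of planar binary trees with $n$ inner vertices has
$c_n=\frac{1}{n+1}\binom{2n}{n}$ elements. Number the inner vertices
of a tree $x$ by $1,\dots,n$ from left to right, so that each vertex
comes after its left subtree and before its right subtree. Let
$\ell_i=\ell_i(x)\leq i$ be the smallest number in the subtree rooted
at $i$. The left subtree of $i$ consists of $\ell_i,\dots,i-1$, hence
\begin{equation}
  \label{nest}
  \ell_i\leq j\leq i \quad\Longrightarrow\quad \ell_i\leq \ell_j .
\end{equation}

Let $(v_a)_{a\in\ZZ/N}$ be the standard basis of $\ZZ^N$, and let $g$
be the rotation $v_a\mapsto v_{a+1}$. Let $H$ be the subgroup of
vectors $w=\sum w_a v_a$ such that $\sum(-1)^a w_a=0$. It is stable
under $g$, and $g$ acts by $-1$ on $\ZZ^N/H\simeq\ZZ$. The vectors
$h_i=v_{i-1}+v_i$, for $i\in\ZZ/N$, generate $H$ with the single
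relation $\sum(-1)^i h_i=0$. For integers $a<b$ of opposite parity,
\begin{equation}
  \label{chord}
  v_a+v_b=h_{a+1}-h_{a+2}+\dots+h_b .
\end{equation}

Define a bilinear form on $H$ by $\sca{h_i}{w}=w_i$, which is
compatible with the relation between the $h_i$. Thus $\sca{h_i}{h_j}$
is $1$ if $j\in\{i,i+1\}$ and $0$ otherwise. It follows that
\begin{equation}
  \label{serre}
  \sca{gw}{gw'}=\sca{w}{w'} \quad\text{and}\quad
  \sca{w'}{gw}=\sca{w}{w'}.
\end{equation}

Let $L=\bigwedge^n H$, a free abelian group of rank
$\binom{2n+1}{n}=(2n+1)c_n$. The rotation $g$ acts on $L$. The form
extends to $L$, the pairing of two decomposable vectors being the
determinant of the pairings of their factors, and \eqref{serre} still
holds in $L$.

\begin{definition}
  The \textbf{vector of a tree} $x\in\Y_n$ is
  \begin{equation}
    \label{def_u}
    u_x=\bigwedge_{i=1}^{n}\,(v_{2\ell_i(x)-2}+v_{2i-1})\ \in L .
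  \end{equation}
\end{definition}

For example, when $n=2$ the left comb gives $h_1\wedge(h_1-h_2+h_3)$
and the right comb gives $h_1\wedge h_3$.

\subsection{The anticyclic structure as a rotation}

Operads are non-symmetric, in graded abelian groups with the Koszul
sign rule. We write $|q|$ for the weight of $q$ in this grading and
$\circ_{\max}$ for composition at the last input. Following
\cite{ch11}, let $\oV$ be the operad generated by a ternary element
$\bx$ of weight $1$ with the relation
\begin{equation}
  \label{relation}
  \bx\circ_1\bx-\bx\circ_2\bx+\bx\circ_3\bx=0 .
\end{equation}
Its anticyclic map $\thetav$ is determined by $\thetav(\un)=-\un$,
$\thetav(\bx)=-\bx$ and
\begin{equation}
  \label{anticyclic}
  \begin{aligned}
    \thetav(q\circ_i q')&=\thetav(q)\circ_{i-1}q' \quad (i>1),\\
    \thetav(q\circ_1 q')&=-(-1)^{|q||q'|}\,
       \thetav(q')\circ_{\max}\thetav(q).
  \end{aligned}
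\end{equation}

We draw planar ternary trees as their dual quadrangulations. Take a
convex polygon with vertices $0,1,\dots,2n+1$, also read modulo $N$.
Its side $\{2n+1,0\}$ is the \textbf{root}, and its side $\{i-1,i\}$
is the $i$-th \textbf{input}. A \textbf{quadrangulation} cuts the
polygon by noncrossing diagonals into $n$ quadrilateral faces. Each of
these diagonals joins vertices of opposite parity.

In arity $2n+1$, the free operad on $\bx$ is generated as a group by
the quadrangulations with a total order on their faces, subject to the
rule that exchanging two faces changes the sign. The composite
$q\circ_i q'$ glues the root of $q'$ to the $i$-th input of $q$, and
lists the faces of $q$ before those of $q'$. The ideal generated by
\eqref{relation} is spanned by the expressions
\begin{equation}
  \label{hexagon}
  (adef,\,abcd)-(abef,\,bcde)+(abcf,\,cdef).
\end{equation}
Here $a<b<c<d<e<f$ are the vertices of a hexagon. The other $n-2$
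faces lie outside this hexagon and are the same in the three terms, so
we omit them.

Let $\gamma$ be the rotation that subtracts $1$ from every vertex and
keeps the order of the faces.

\begin{proposition}
  \label{prop_rotation}
  The rotation $\gamma$ acts on $\oV(2n+1)$, and $\thetav=-\gamma$.
\end{proposition}
\begin{proof}
  The expression \eqref{hexagon} equals
  $(defa,abcd)+(bcde,efab)+(fabc,cdef)$, which only changes sign when
  the six letters are shifted cyclically. So $\gamma$ preserves the
  ideal.

  The rotation fixes $\un$ and $\bx$. It moves input $i>1$ to input
  $i-1$, input $1$ to the root, and the root to the last input. Hence
  $\gamma(q\circ_i q')=\gamma(q)\circ_{i-1}q'$ for $i>1$, and
  $\gamma(q\circ_1 q')=(-1)^{|q||q'|}\gamma(q')\circ_{\max}\gamma(q)$,
  where the sign comes from exchanging the two lists of faces. Thus
  $-\gamma$ satisfies the rules that determine $\thetav$.
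\end{proof}

\subsection{The family $Q$}

The elements $Q_z$ of \cite{ch11} are defined recursively. The trivial
tree gives $\un$, and a tree $z$ with left subtree $x$ and right
subtree $y$ gives
\begin{equation}
  \label{def_Q}
  Q_z=(-1)^{|Q_x|}\,(\bx\circ_1 Q_x)\circ_{\max}Q_y .
\end{equation}

\begin{proposition}
  \label{prop_span}
  For $z\in\Y_n$, the element $Q_z$ is an ordered quadrangulation
  whose $i$-th face has $2\ell_i(z)-2$ and $2i-1$ as its two smallest
  vertices. These elements span $\oV(2n+1)$.
\end{proposition}
\begin{proof}
  Suppose that $x$ has $p$ inner vertices in \eqref{def_Q}. The sign
  moves the face of $\bx$ after those of $Q_x$, into position $p+1$.
  This face has vertices $0,2p+1,2p+2,2n+1$. The faces of $Q_x$ keep
  their vertices, and those of $Q_y$ are shifted by $2p+2$. The first
  statement follows by induction.

  Call $bc$ the middle side of a face $a<b<c<d$, and $c-b$ its length.
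  By the same decomposition, the $Q_z$ are, up to sign, exactly the
  quadrangulations whose middle sides all have length $1$. In any
  other quadrangulation some middle side is a diagonal, so that it is,
  up to sign, the second term of an expression \eqref{hexagon}. In the
  first and third terms, the total length of the middle sides is
  smaller by $2(d-c)$. Induction on this total length completes the
  proof.
\end{proof}

\subsection{A map from $\oV$ to $L$}

Let $q$ be an ordered quadrangulation, and let $\delta$ be a side of
one of its faces. Every face has exactly one side that is equal to
$\delta$ or separates the face from $\delta$. Write the vertices of
the face as $a,b,c,d$, in the cyclic order of $\ZZ/N$, so that this
side is $da$. Attach to the face the vector $v_a+v_b\in H$. Let
$\omega_\delta(q)\in L$ be the exterior product of these $n$ vectors,
in the order of the faces.

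When $\delta$ is the root we simply write $\omega(q)$. In this case
$a$ and $b$ are the two smallest vertices of the face.

\begin{proposition}
  \label{prop_omega}
  The map $\omega$ induces a linear map $\oV(2n+1)\to L$, and
  $\omega(Q_x)=u_x$ for all $x\in\Y_n$.
\end{proposition}
\begin{proof}
  Exchanging two faces changes the sign of $\omega$. Apart from a
  common factor, the image of \eqref{hexagon} is
  \begin{equation*}
    (v_a+v_d)\wedge(v_a+v_b)-(v_a+v_b)\wedge(v_b+v_c)
    +(v_a+v_b)\wedge(v_c+v_d).
  \end{equation*}
  This equals $-(v_a+v_b)\wedge(v_a+v_b)=0$. The value of
  $\omega(Q_x)$ is given by Proposition \ref{prop_span}.
\end{proof}

\begin{proposition}
  \label{prop_telescope}
  For every $q\in\oV(2n+1)$,
  \begin{equation}
    \sum_{r\in\ZZ/N} g^r\,\omega(\thetav^{\,r}q)=0 .
  \end{equation}
\end{proposition}
\begin{proof}
  We may take $q$ to be an ordered quadrangulation. Consider a face
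  with vertices $a,b,c,d$ in cyclic order. When $\delta$ runs through
  its sides $da,ab,bc,cd$, only the factor of this face changes in
  $\omega_\delta(q)$. It takes the values $v_a+v_b$, $v_b+v_c$,
  $v_c+v_d$, $v_d+v_a$, whose alternating sum is zero. As the parities
  of $a,b,c,d$ alternate,
  \begin{equation*}
    (-1)^a\omega_{da}(q)+(-1)^b\omega_{ab}(q)
    +(-1)^c\omega_{bc}(q)+(-1)^d\omega_{cd}(q)=0 .
  \end{equation*}
  Add these identities over all faces. A diagonal is traversed in
  opposite directions by its two faces, and its ends have opposite
  parity, so its two terms cancel. The sides of the polygon remain:
  \begin{equation*}
    \sum_{r\in\ZZ/N}(-1)^r\,\omega_{\{r-1,r\}}(q)=0 .
  \end{equation*}
  Since $\gamma^r$ moves $\{r-1,r\}$ to the root, we have
  $\omega_{\{r-1,r\}}(q)=g^r\omega(\gamma^r q)$. Finally,
  $(-1)^r\gamma^r=\thetav^{\,r}$ by Proposition \ref{prop_rotation}.
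\end{proof}

\section{Tamari posets}
\label{posets}

\subsection{The order and the Coxeter transformation}

In the Tamari order, $x\leq y$ means that $x$ is obtained from $y$ by
a sequence of moves, each replacing a subtree $(A,(B,C))$ by
$((A,B),C)$. We use the classical description of this order due to
Huang and Tamari \cite{huang-tamari}, and recall a proof in our
conventions.

\begin{lemma}
  \label{lemma_order}
  One has $x\leq y$ if and only if $\ell_i(x)\leq\ell_i(y)$ for all
  $i$.
\end{lemma}
\begin{proof}
  A move at a vertex $i$ with right child $j$ lowers $\ell_j$ to
  $\ell_i$ and changes no other entry. This gives one implication.

  Conversely, assume the inequalities, with $x\neq y$. The numbers
  $\ell_i$ determine the tree, its root being the largest $i$ with
  $\ell_i=1$. So there is a largest $j$ with $\ell_j(x)<\ell_j(y)$,
  and it is not the root of $y$. If $j$ were the left child of $k$ in
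  $y$, then $\ell_k(x)=\ell_k(y)=\ell_j(y)\leq j<k$, and \eqref{nest}
  would give $\ell_j(y)\leq\ell_j(x)$. So $j$ is the right child of
  $i=\ell_j(y)-1$ in $y$. By \eqref{nest},
  $\ell_j(x)\leq\ell_i(x)\leq\ell_i(y)$. The move at $i$ in $y$ thus
  preserves the inequalities, and we conclude by induction on
  $\sum_k\ell_k(y)$.
\end{proof}

The Grothendieck group $K=K_0(\operatorname{mod}\Y_n)$ is free on the
classes $S_x$ of the simple modules. The classes of the indecomposable
projective and injective modules form two other bases, and these
define the Coxeter transformation $\theta$:
\begin{equation}
  P_x=\sum_{y\leq x}S_y,\qquad I_x=\sum_{y\geq x}S_y,\qquad
  \theta(P_x)=-I_x .
\end{equation}

Let $E$ be the bilinear form on $K$ for which $E(\alpha,P_y)$ is the
coefficient of $S_y$ in $\alpha$. Its matrix $E(P_x,P_y)=[y\leq x]$
has determinant $1$. Since $E(I_x,P_y)=[x\leq y]=E(P_y,P_x)$, we have
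\begin{equation}
  \label{coxeter}
  E(\theta\alpha,\beta)=-E(\beta,\alpha)
  \qquad(\alpha,\beta\in K).
\end{equation}

\subsection{Two determinants}

\begin{lemma}
  \label{lemma_gram}
  For $x,y\in\Y_n$, one has $\sca{u_x}{u_y}=[y\leq x]$.
\end{lemma}
\begin{proof}
  Put $\ell_i=\ell_i(x)$ and $m_j=\ell_j(y)$. By \eqref{chord}, the
  $i$-th factor of $u_x$ is
  $h_{2\ell_i-1}-h_{2\ell_i}+\dots+h_{2i-1}$. Its pairing with the
  $j$-th factor $v_{2m_j-2}+v_{2j-1}$ of $u_y$ is therefore
  \begin{equation*}
    M_{ij}=[\ell_i\leq j\leq i]-[\ell_i<m_j\leq i]=
    \begin{cases}
      \phantom{-}[m_j\leq\ell_i\leq j] &\text{if } j\leq i,\\
      -[\ell_i<m_j\leq i] &\text{if } j>i .
    \end{cases}
  \end{equation*}

  Suppose that $y\leq x$, so that $m_i\leq\ell_i$ for all $i$. Then
  $M_{ii}=1$. If $m_j\leq i<j$, then $m_j\leq m_i\leq\ell_i$ by
  \eqref{nest}. So $M_{ij}=0$ whenever $j>i$, and $\det M=1$.

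  Otherwise, choose $k$ with $\ell_k<m_k$. Consider a column $j$ with
  $m_k\leq j\leq k$, so that $m_k\leq m_j$ by \eqref{nest}. Its
  entries in the rows $i<m_k$ vanish, because $i<m_j\leq j$. A nonzero
  entry in a row $i\geq k$ would give $m_j\leq\ell_i\leq k\leq i$,
  hence $m_j\leq\ell_i\leq\ell_k<m_k$ by \eqref{nest}, which is
  impossible. The $k-m_k+1$ columns $m_k,\dots,k$ are thus supported
  on the $k-m_k$ rows $m_k,\dots,k-1$, and $\det M=0$.
\end{proof}

\begin{lemma}
  \label{lemma_orth}
  For $x,y\in\Y_n$ and $2\leq r\leq 2n+1$, one has
  $\sca{u_x}{g^r u_y}=0$.
\end{lemma}
\begin{proof}
  The $i$-th factor of $u_x$ is a combination of
  $h_1,\dots,h_{2i-1}$, so it pairs to zero with $h_k$ for
  $2i<k\leq N$. The $j$-th factor of $g^r u_y$ is a combination of
  $h_{r+1},\dots,h_{r+2j-1}$. Let $p=\lfloor r/2\rfloor$, so that
  $1\leq p\leq n$. If $i\leq p$ and $j\leq n+1-p$, then $2i\leq r$ and
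  $r+2j-1\leq N$, so these two factors pair to zero. The first $p$
  rows of the determinant are thus supported on $p-1$ columns.
\end{proof}

\subsection{Recognizing $\theta$}

Let $\iota:K\to L$ be the linear map with $\iota(P_x)=u_x$. Lemma
\ref{lemma_gram} says that
$\sca{\iota\alpha}{\iota\beta}=E(\alpha,\beta)$.

\begin{proposition}
  \label{prop_key}
  Let $(\alpha_r)_{r\in\ZZ/N}$ be elements of $K$ such that
  $\sum_r g^r\iota(\alpha_r)=0$. Then $\alpha_{s+1}=\theta\alpha_s$
  for all $s\in\ZZ/N$.
\end{proposition}
\begin{proof}
  Let $\beta\in K$, and pair the relation on the left with
  $g^s\iota(\beta)$. By Lemma \ref{lemma_orth}, only the terms $r=s$
  and $r=s+1$ contribute. Using \eqref{serre} and then
  \eqref{coxeter}, we get
  \begin{align*}
    0&=\sca{\iota\beta}{\iota\alpha_s}
       +\sca{\iota\beta}{g\,\iota\alpha_{s+1}}\\
     &=E(\beta,\alpha_s)+E(\alpha_{s+1},\beta)
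      =E(\alpha_{s+1}-\theta\alpha_s,\,\beta).
  \end{align*}
  The result follows because $E$ is nondegenerate.
\end{proof}

\section{The isomorphism}

\begin{proposition}
  The elements $(Q_x)_{x\in\Y_n}$ form a basis of $\oV(2n+1)$.
\end{proposition}
\begin{proof}
  They span by Proposition \ref{prop_span}. Their images $u_x$ under
  $\omega$ are linearly independent by Lemma \ref{lemma_gram}.
\end{proof}

There is therefore an isomorphism of abelian groups
$\psi:\oV(2n+1)\to K$ given by $\psi(Q_x)=P_x$. By Proposition
\ref{prop_omega}, it satisfies $\omega=\iota\psi$.

\begin{theorem}[Chapoton {\cite[\S 4]{ch11}}]
  \label{theo_iso}
  The anticyclic map of $\oV(2n+1)$ corresponds under $\psi$ to the
  Coxeter transformation of $\Y_n$:
  \begin{equation}
    \psi\,\thetav=\theta\,\psi .
  \end{equation}
\end{theorem}
\begin{proof}
  Let $q\in\oV(2n+1)$. By Proposition \ref{prop_telescope}, the
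  elements $\alpha_r=\psi(\thetav^{\,r}q)$ satisfy the hypothesis of
  Proposition \ref{prop_key}. Hence $\alpha_1=\theta\alpha_0$.
\end{proof}

\section{Application to the characteristic polynomial}
\label{application}

\subsection{A short exact sequence}

Index the coordinates of $K^N$ by $\ZZ/N$, and define
\begin{equation}
  \Delta(\alpha)=(\alpha,\theta\alpha,\dots,\theta^{N-1}\alpha),
  \qquad
  \Phi\bigl((\alpha_r)_r\bigr)=\sum_{r\in\ZZ/N}g^r\iota(\alpha_r).
\end{equation}
Let $\sigma$ be the cyclic shift
$(\alpha_r)_r\mapsto(\alpha_{r-1})_r$ of $K^N$.

\begin{proposition}
  \label{prop_exact}
  One has $\theta^N=\id$, and the sequence
  \begin{equation}
    \label{exact}
    0\longrightarrow K\overset{\Delta}{\longrightarrow}K^N
    \overset{\Phi}{\longrightarrow}L\longrightarrow 0
  \end{equation}
  is exact. Its maps commute with the actions of $\theta^{-1}$,
  $\sigma$ and $g$ on the three terms.
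\end{proposition}
\begin{proof}
  Consider the vectors $g^r u_x$ for $1\leq r\leq 2n+1$ and
  $x\in\Y_n$. Their number is the rank of $L$. By Lemma
  \ref{lemma_orth}, $\sca{g^r u_x}{g^s u_y}=0$ for $r>s$. Their Gram
  matrix is thus block triangular, and has determinant $1$ by Lemma
  \ref{lemma_gram}. Since the form has integer values, this
  determinant is divisible by the determinant of these vectors in a
  basis of $L$. So they form a basis of $L$.

  It follows that $\Phi$ is onto, and that every $\alpha_0\in K$ can
  be completed to an element of $\ker\Phi$. By Proposition
  \ref{prop_key}, any such element is $\Delta(\alpha_0)$, and
  $\theta^N\alpha_0=\alpha_0$. The identities
  $\sigma\Delta=\Delta\theta^{-1}$ and $\Phi\sigma=g\Phi$ are then
  clear.
\end{proof}

\subsection{The characteristic polynomial of $\theta$}

For $m\geq 1$, with $\mu$ the Möbius function, put
\begin{equation}
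  \lambda(m)=(-1)^{\binom{m}{2}}
     \binom{m-1}{\lfloor (m-1)/2\rfloor},
  \qquad
  b_m=\frac{1}{m}\sum_{d\mid m}\mu(d)\,\lambda(m/d).
\end{equation}

\begin{theorem}[Chapoton {\cite[\S 5.4]{ch11}}]
  \label{theo_poly}
  The numbers $b_d$ are integers, and the Coxeter transformation
  $\theta$ of $\Y_n$ satisfies
  \begin{equation}
    \det(t-\theta)=
    \frac{(t^{2n+2}-1)^{c_n}}
    {\Bigl(\prod_{d\mid 2n+2}\bigl(t^d-(-1)^{d(n+1)}\bigr)^{b_d}
     \Bigr)^{(-1)^{n+1}}}.
  \end{equation}
\end{theorem}
\begin{proof}
  As an integer matrix of finite order, $\theta$ has the same
  characteristic polynomial as $\theta^{-1}$. Proposition
  \ref{prop_exact} therefore gives
  \begin{equation}
    \label{product}
    \det(t-\theta)\,\det(t-g\mid L)=(t^N-1)^{c_n}.
  \end{equation}

  Put $\eps=(-1)^{n+1}$. Since $(\eps g)^N=\id$, the characteristic
  polynomial of $\eps g$ on $L$ is a product of cyclotomic polynomials
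  whose indices divide $N$. It can thus be written
  $\prod_{d\mid N}(t^d-1)^{a_d}$ with $a_d\in\ZZ$. For $m$ dividing
  $N$, sum the $m$-th powers of its roots. By Lemma \ref{lemma_trace}
  below,
  \begin{equation*}
    \sum_{d\mid m}d\,a_d=\eps^m\tr(g^m\mid L)=\eps\,\lambda(m).
  \end{equation*}
  Möbius inversion gives $a_d=\eps b_d$. In particular $b_d$ is an
  integer, and every $d$ divides some $N$. Multiplying the roots by
  $\eps$, we find
  $\det(t-g\mid L)=\prod_{d\mid N}(t^d-\eps^d)^{\eps b_d}$. It remains
  to substitute this in \eqref{product}.
\end{proof}

For example, $(b_1,b_2,b_4,b_8)=(1,-1,1,4)$, so for $n=3$ the
polynomial is $(t+1)(t^4+1)$.

\begin{remark}
  The sequence \eqref{exact} also expresses the spectrum of $\theta$
  through the $q$-Catalan polynomial
  $C_n(z)=\binom{2n+1}{n}_z/(1+z+\dots+z^{2n})$, as expected in
  \cite{ch23}. Let $\zeta=e^{2\pi i/N}$ and $z=\zeta^k$. The
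  eigenvalues of $g$ on $H$ are $-\zeta,\dots,-\zeta^{2n+1}$, so
  $\tr(g^k\mid L)=(-1)^{nk}z^{n(n+1)/2}\binom{2n+1}{n}_z$ by the
  $q$-binomial theorem. If $z\neq1$, then $\sigma^k$ has trace zero
  and $1+z+\dots+z^{2n}=-z^{-1}$. Hence
  \begin{equation*}
    \tr(\theta^k)=(-1)^{nk}\,z^{\,n(n+1)/2-1}\,C_n(z),
  \end{equation*}
  and this also holds for $z=1$, where both sides are $c_n$.
\end{remark}

\subsection{Computation of the traces}

\begin{lemma}
  \label{lemma_trace}
  If $m$ divides $N$, then
  $\tr(g^m\mid L)=(-1)^{(m+1)(n+1)}\lambda(m)$.
\end{lemma}
\begin{proof}
  Let $d=N/m$. The map $g^m$ permutes the $v_a$ in $m$ cycles of
  length $d$, and acts by $(-1)^m$ on $\ZZ^N/H$. The trace is the
  coefficient of $t^n$ in
  \begin{equation*}
    \det(1+t\,g^m\mid H)=\frac{(1-(-t)^d)^m}{1+(-1)^m t}
    =\frac{(1-z^d)^m}{1-z},
  \end{equation*}
  where $z=(-1)^{m+1}t$ and we used that $md$ is even. The condition
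  $jd\leq n$ is equivalent to $2jd<N$, that is, to
  $j\leq p=\lfloor(m-1)/2\rfloor$. So the coefficient of $z^n$ is
  \begin{equation*}
    \sum_{j=0}^{p}(-1)^j\binom{m}{j}=(-1)^p\binom{m-1}{p}
    =(-1)^{m+1}\lambda(m),
  \end{equation*}
  because $p+\binom{m}{2}\equiv m+1\pmod 2$. Passing from $z^n$ to
  $t^n$ multiplies this by $(-1)^{(m+1)n}$.
\end{proof}

\end{document}
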